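\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[noend,noline,ruled,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}
\DontPrintSemicolon

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\bigo}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cmp}{\mathsf{cmp}}
\newcommand{\cnt}{\mathsf{cnt}}
\newcommand{\weight}{\mathsf{weight}}
\DeclareMathOperator{\sgn}{sgn}

\title{A simple randomized algorithm for finding a majority element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that we can learn about $n$ colored balls only by asking whether two of them have the same color. Gawrychowski, Suomela and Uzna\'nski proved that a randomized algorithm that never errs can find a ball of the majority color, or establish that there is none, with $7n/6+o(n)$ such comparisons, both with high probability and in expectation. We give a short proof of this theorem using a simpler algorithm. It first looks for a few triples of balls with three different colors. If it finds them, a single Boyer--Moore scan in random order does almost all the work. If not, the input is almost two-colored, and a pairing tournament suffices. In a separate section we also shorten the proof of the matching lower bound of Qin, Sun and Wan.
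\end{abstract}

\section{Introduction}

The textbook way to find a value that fills more than half of a list is the voting algorithm of Boyer and Moore~\cite{BM}. Its first pass cancels different values against each other until at most one candidate survives, and its second pass counts the candidate. Both passes only test items for equality. We may therefore regard the input as $n$ colored balls and ask how many color comparisons are needed. The voting algorithm makes up to $2n$. Fischer and Salzberg~\cite{FS} showed that the deterministic optimum is $\lceil 3n/2\rceil-2$, and Matula~\cite{Matula} reached the same bound with a pairing tournament; see Kleerekoper~\cite{Kleerekoper} for a description and a heuristic average-case analysis of all three algorithms.

The problem is easier under the promise that there are only two colors. The deterministic optimum is then $n$ minus the number of ones in the binary expansion of $n$~\cite{SW}, and $2n/3+o(n)$ is optimal both on average and for randomized algorithms that never err~\cite{ARS,KST}.

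Without this promise, Gawrychowski, Suomela and Uzna\'nski~\cite{GSU} gave a randomized algorithm that makes $7n/6+\bigo(n^{9/10})$ comparisons. It estimates the color frequencies and the sum of their squares, and then chooses among three subprocedures, two of them recursive. Its analysis uses six concentration lemmas and ends with the optimization of a rational function of two variables. We know of no other proof of this bound. The same paper proves a lower bound of $1.019n$, which Qin, Sun and Wan~\cite{QSW} recently raised to $7n/6-\bigo(n^{99/100})$.

\paragraph{Model.} The colors are fixed before the algorithm starts, and their number is unrestricted. A comparison $\cmp(x,y)$ is true exactly when the balls $x$ and $y$ have the same color. The algorithm must output a ball whose color occurs more than $n/2$ times, or report that no such ball exists. We consider Las Vegas algorithms, so the random choices may affect the number of comparisons but never the correctness of the answer.

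\paragraph{Contributions.} Our main result is a short proof of the upper bound of~\cite{GSU}, with the slightly smaller error term $\bigo(n^{7/8}\log n)$ (Theorem~\ref{thm:upper}). The algorithm estimates no frequencies and makes no recursive calls, and the analysis needs only the Azuma--Hoeffding inequality. The new observation is that a sublinear number of three-colored triples makes the second pass of Boyer--Moore almost free when the order is random. This handles all inputs that are not almost two-colored at once.

The other ingredients are known. Choosing a strategy from a sample, and obtaining $7/6$ by checking unequal pairs in a random orientation, are ideas of~\cite{GSU}. We use the latter inside Matula's tournament, and we stop the verification early as in~\cite{FS,GSU}. Setting aside groups of distinct colors goes back to Misra and Gries~\cite{MG}.

Section~\ref{sec:lower}, which the upper bound does not use, proves a lower bound of $7n/6-\bigo(n^{9/10})$ and so also recovers the second theorem of~\cite{GSU}. The plan of that proof is due to Qin, Sun and Wan; we only simplify its estimates.

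\section{Preliminaries}

Let $M$ be the set of all $n$ balls. The \emph{surplus} $s_c(A)$ of a color $c$ in a set $A\subseteq M$ is the number of balls of color $c$ in $A$ minus the number of other balls in $A$. Surplus is additive over disjoint sets, and $c$ is the majority color exactly when $s_c(M)>0$. A triple of balls with three different colors is called \emph{rainbow}. Every color has surplus at most $-1$ in a rainbow triple.

Following~\cite{GSU}, we write \emph{w.v.h.p.}\ (with very high probability) for probability $1-\exp(-\Omega(\log^2 n))$. Such a bound survives a union bound over polynomially many events. All hidden constants are absolute, and in asymptotic estimates $n$ is large. Throughout, we put
\[\Delta=\sqrt n\,\log n .\]
We use the following standard form of the method of bounded differences~\cite{Maurey,McDiarmid}.

\begin{lemma}[concentration]\label{lem:conc}
Let $f$ be either
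\begin{enumerate}
\item[(a)] a function of at most $n$ independent random variables that changes by at most $a=\bigo(1)$ when one variable is changed, or
\item[(b)] a function of a uniformly random ordering of at most $n$ items that changes by at most $a=\bigo(1)$ when two items are swapped.
\end{enumerate}
Then w.v.h.p.\ $|f-\E[f]|\le\Delta$.
\end{lemma}

\begin{proof}
Reveal the variables, or the positions of the ordering, one at a time. The conditional expectation of $f$ is a martingale whose steps have absolute value at most $a$. In case (b) this holds because swapping $x$ and $y$ is a bijection between the orderings that continue the revealed prefix with $x$ and those that continue it with $y$. By the Azuma--Hoeffding inequality~\cite{Azuma,Hoeffding}, a martingale with at most $n$ such steps ends more than $\Delta$ from its start with probability at most $2\exp(-\Delta^2/(2a^2n))$.
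\end{proof}

\section{Algorithm}

The algorithm inspects $k$ disjoint random triples and checks whether at least $t$ of them are rainbow, where
\[k=\lfloor n^{7/8}/3\rfloor,\qquad t=\lceil n^{5/8}\rceil .\]
There are two outcomes.
\begin{enumerate}
\item[(i)] We find $t$ rainbow triples. Then \textsc{scan} sets them aside and runs the first pass of Boyer--Moore on the other balls in random order. If the counter ends at most $t$, the triples cancel it and there is no majority. If it ends higher, the candidate is so frequent that it took over early. The counter has then already counted it in almost the whole input.
\item[(ii)] We do not find them. Then two colors cover almost all the balls, and we call \textsc{tournament}. It spends at most $n$ comparisons, plus one more for about half of the unequal pairs that it forms. It forms at most about $n/3$ such pairs.
\end{enumerate}
Algorithm~\ref{alg:main} is the main procedure, and Algorithms~\ref{alg:scan} and~\ref{alg:tour} are the subprocedures. Every shuffle is uniform and uses fresh randomness.

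\begin{algorithm}[ht]
\caption{$\textsc{majority}(M)$}\label{alg:main}
shuffle $M$ and split its first $3k$ balls into $k$ consecutive triples\;
make all three comparisons inside each triple\;
\If{at least $t$ triples are rainbow}{
  \KwRet{$\textsc{scan}(M,R)$, where $R$ is the union of $t$ rainbow triples}\;
}
\KwRet{$\textsc{tournament}(M)$}\;
\end{algorithm}

\begin{algorithm}[ht]
\caption{$\textsc{scan}(M,R)$}\label{alg:scan}
shuffle $M\setminus R$ and set $\cnt\gets0$\;
\For{each ball $x$ of $M\setminus R$, in order}{
  \uIf{$\cnt=0$}{$v\gets x$, $\cnt\gets1$\;}
  \Else{add $1$ to $\cnt$ if $\cmp(v,x)$, and subtract $1$ otherwise\;}
}
\lIf{$\cnt\le t$}{\KwRet{no majority}}
let $P$ be the set of balls that precede $v$ in the shuffled order\;
\For{each ball $x$ of $P\cup R$}{
  add $1$ to $\cnt$ if $\cmp(v,x)$, and subtract $1$ otherwise\;
}
\KwRet{$v$ if $\cnt>0$, and no majority otherwise}\;
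\end{algorithm}

\begin{algorithm}[ht]
\caption{$\textsc{tournament}(M)$}\label{alg:tour}
$X\gets M$, $L\gets\emptyset$, $Y\gets\emptyset$, and give every ball weight $1$\;
\While{$X\ne\emptyset$}{
  shuffle $X$, and if $|X|$ is odd move its last ball to $L$\;
  split $X$ into consecutive pairs and compare the two balls of each pair\;
  move every unequal pair to $Y$\;
  in every equal pair, delete one ball and double the weight of the other\;
}
\lIf{$L=\emptyset$}{\KwRet{no majority}}
let $v$ be the heaviest ball of $L$, and compare it with the rest of $L$\;
$\cnt\gets$ (weight of the color of $v$ in $L$) $-$ (weight of all other colors in $L$)\;
\For{each pair in $Y$}{
  flip a fair coin to decide which of its balls is $x$ and which is $y$\;
  \If{$\neg\cmp(v,x)$}{
    \lIf{$\neg\cmp(v,y)$}{$\cnt\gets\cnt-2\cdot\weight(x)$}
  }
  \lIf{$\cnt\le0$}{\KwRet{no majority}}
}
\KwRet{$v$}\;
\end{algorithm}

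\begin{lemma}\label{lem:correct}
The answer of Algorithm~\ref{alg:main} is correct for all random choices. When it outputs a ball, the color of that ball occurs exactly $(n+\cnt)/2$ times.
\end{lemma}

\begin{proof}
\textsc{scan}. Cut the shuffled list into segments, starting a new one whenever $v$ is assigned. Within a segment, $\cnt$ is the surplus of the color of $v$ in the part of the segment read so far. Every segment except the last ends with $\cnt=0$, so one color fills exactly half of it and no color has positive surplus there. Let $Q$ be the last segment and $P$ the union of the earlier ones. For every color $c$,
\begin{equation}\label{eq:PR}
s_c(P)\le0\qquad\text{and}\qquad s_c(R)\le-t .
\end{equation}
After the first loop, the color of $v$ has surplus $\cnt\ge0$ in $Q$, and every other color has surplus at most $-\cnt$ in $Q$. Hence only the color of $v$ can be the majority, and only if $\cnt>t$. In that case the second loop computes its surplus in $M$.

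\textsc{tournament}. Call an iteration of the first loop a \emph{round}. A round preserves the total weight of each color in $X$, $L$ and $Y$ together, so we may compute surpluses from the weights. All balls of $X$ have weight $2^i$ at the start of round $i=0,1,\dots$. Thus the two balls of a pair in $Y$ have the same weight $w$. The pair contributes $0$ to the surplus of either of its colors, and $-2w$ to that of any other color. In particular, there is no majority if $L$ is empty. Otherwise the weights in $L$ are distinct powers of two, so $v$ outweighs the rest of $L$, and only its color can be the majority. The counter starts positive and never increases. If the last loop were run to the end, the counter would finish at the surplus of the color of $v$ in $M$. So both stopping early and returning $v$ are correct.
\end{proof}

\begin{theorem}\label{thm:upper}
On every input of $n$ balls, Algorithm~\ref{alg:main} makes at most $\frac76n+\bigo(n^{7/8}\log n)$ comparisons, both w.v.h.p.\ and in expectation. It never makes more than $2n+n^{7/8}$.
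\end{theorem}

\begin{proof}
Fix two most frequent colors, breaking ties arbitrarily and adding an unused color if there is only one. Call the balls of these two colors \emph{major} and the remaining balls \emph{minor}, and let $r$ be the number of minor balls. We bound the cost of each subprocedure and then combine the bounds.

\paragraph{\normalfont\textsc{scan}.} The cost is at most $n$ if the procedure returns after its first loop, and at most $n+|P|\le2n$ otherwise. For a color $c$, let $\sigma_c=s_c(M\setminus R)/|M\setminus R|$. By Lemma~\ref{lem:conc}(b) and a union bound, w.v.h.p.\ every color $c$ and every prefix or suffix $I$ of the shuffled list satisfy
\[\bigl|s_c(I)-\sigma_c|I|\bigr|\le\Delta .\]
Suppose that the second loop is reached, and let $c$ be the color of $v$. Applying this estimate to the last segment $Q$ and to $P$, and using~\eqref{eq:PR}, we get
\[t<s_c(Q)\le\sigma_c|Q|+\Delta
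\qquad\text{and}\qquad
0\ge s_c(P)\ge\sigma_c|P|-\Delta .\]
The first inequality gives $\sigma_c\ge(t-\Delta)/n>0$. The second then gives $|P|\le n\Delta/(t-\Delta)$. So w.v.h.p.\ the cost is at most $n+\bigo(n^{7/8}\log n)$.

\paragraph{\normalfont\textsc{tournament}.} Let $e$ and $u$ be the total numbers of equal and unequal pairs in all rounds. Every ball leaves $X$ exactly once, so
\begin{equation}\label{eq:count}
e+2u+|L|=n .
\end{equation}
There are $e+u$ comparisons in the rounds, at most $|L|$ inside $L$, and at most $u$ of the form $\cmp(v,x)$. The cost is therefore at most $n+z$, where $z\le u\le n/2$ is the number of comparisons $\cmp(v,y)$. The pairs in $Y$ are disjoint, so at most $r$ of them contain a minor ball.

We first bound $u$. Let $\chi$ be $+1$ and $-1$ on the two major colors and $0$ on the minor balls. In a round that starts with $|X|=m\ge2$, let $Z$ be the sum of $\chi(x)\chi(y)$ over the compared pairs. Each pair is uniformly distributed, so, given the earlier rounds,
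\[\E[Z]=\Bigl\lfloor\frac m2\Bigr\rfloor\cdot
\frac{\bigl(\sum_{x\in X}\chi(x)\bigr)^2-\sum_{x\in X}\chi(x)^2}{m(m-1)}
\ge-\frac{\lfloor m/2\rfloor}{m-1}\ge-1 .\]
A swap changes $Z$ by at most $4$. By Lemma~\ref{lem:conc}(b), w.v.h.p.\ $Z\ge-1-\Delta$ in each of the $\bigo(\log n)$ rounds. On the other hand, the sum of $Z$ over all rounds is at most $e-(u-r)$: an equal pair contributes at most $1$, and an unequal pair contributes $0$ if it contains a minor ball and $-1$ if it does not. Hence $u\le e+r+\bigo(\Delta\log n)$, and~\eqref{eq:count} yields
\[u\le\frac n3+\bigo(r+\Delta\log n).\]

Now we bound $z$, which is zero if $L$ is empty. If $v$ is major, each pair of two major balls in $Y$ has exactly one ball of the color of $v$. Its coin calls for a second comparison with probability $1/2$, independently of the other coins. So w.v.h.p.\ $z\le u/2+\Delta+r$ by Lemma~\ref{lem:conc}(a). If $v$ is minor, its color occurs at most $r$ times. Then $\cnt$ starts at most $r$, at most $r$ pairs leave it unchanged, and every other pair decreases it, so $z\le2r$. In both cases, w.v.h.p.\ the cost is at most
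\[n+z\le\frac76n+\bigo(r+\Delta\log n).\]

\paragraph{Combining the bounds.} Any two colors together miss at least $r$ balls. So when we draw a triple ball by ball, the second and the third ball each have a new color with conditional probability at least $r/n$. The expected number of rainbow triples is thus at least $k(r/n)^2$, and a swap changes their number by at most $2$. By Lemma~\ref{lem:conc}(b), w.v.h.p.\ \textsc{tournament} is called only if $k(r/n)^2<t+\Delta$, which implies $r=\bigo(n^{7/8})$.

Testing the triples costs $3k\le n^{7/8}$ comparisons. The total is therefore w.v.h.p.\ at most $\frac76n+\bigo(n^{7/8}\log n)$, and always at most $2n+n^{7/8}$. These two bounds together give the bound on the expectation.
\end{proof}

\section{Lower bound}\label{sec:lower}

We follow the plan of Qin, Sun and Wan~\cite{QSW}: take a random two-coloring that is almost tied, count three disjoint kinds of comparisons, and hide the majority among many components of equal imbalance. The recoloring argument in Lemma~\ref{lem:cost} and the count of active components in Lemma~\ref{lem:minority} appear already in~\cite{GSU}, the latter also in~\cite{KST}. We make two changes. Lemma~\ref{lem:conc} replaces the entropy estimates of~\cite{QSW}. An additive bound on binomial probabilities replaces their bound on ratios, so that the tails need no separate treatment.

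Up to renaming the colors there are finitely many inputs. Almost every choice of random bits therefore turns a Las Vegas algorithm into a deterministic algorithm $\mathcal A$ that is correct on all of them. By averaging, it suffices to bound the expected cost of every such $\mathcal A$ on one input distribution.

Give the balls independent uniform colors $\chi(x)\in\{-1,+1\}$, and put $S=\sum_x\chi(x)$ and $h=n^{1/5}$. The hard distribution is obtained by conditioning on the event
\[W=\{0<|S|\le h\}.\]
Stirling's formula gives $\Pr(W)=\Theta(h/\sqrt n)=\Theta(n^{-3/10})$. Hence \emph{whatever holds w.v.h.p.\ still holds w.v.h.p.\ given $W$}. Below, probabilities are not conditioned on $W$ unless we say so.

The comparisons made so far form a graph on $M$. A comparison is a \emph{merge} if it joins two components of this graph. After $\mathcal A$ stops, we add free \emph{dummy} merges by a fixed rule, so that there are always $n-1$ merges in total. The answers so far determine the colors in each component up to flipping the whole component, and no such flip changes an answer. Given the answers, the components are therefore flipped independently and uniformly. In particular, the answers to the merges are independent fair coins.

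Let $K=\lfloor 2n/3-n^{9/10}\rfloor$. On $W$, let $F$ be the number of merges among the first $K$ that compare two balls of the minority color.

\begin{lemma}\label{lem:cost}
Given $W$, w.v.h.p.\ $\mathcal A$ makes at least $n+F-\bigo(\Delta)$ comparisons.
\end{lemma}

\begin{proof}
On $W$ the algorithm outputs a ball $v$. Group the balls into classes connected by the answers ``equal'' that $\mathcal A$ received. Giving each class its own color changes no answer, so by correctness the class of $v$ has more than $n/2$ balls. Hence $\mathcal A$ made at least $\lfloor n/2\rfloor$ comparisons between two majority balls. There are also $F$ merges between two minority balls and, w.v.h.p., at least $(n-1)/2-\Delta$ merges between different colors. These three kinds are disjoint, so it remains to show that the number $j$ of dummy merges is $\bigo(\Delta)$.

Condition on any run of $\mathcal A$ that outputs a ball $v$, and on $\chi(v)$. There are $j$ components that do not contain $v$. Each independently contains a ball of color $\chi(v)$ with probability at least $1/2$, so w.v.h.p.\ at least $j/2-\Delta$ of them do. But on $W$ there are at most $(n+h)/2$ majority balls, and more than $n/2$ of them lie in the component of $v$. Thus $j/2-\Delta\le h/2$.
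\end{proof}

To estimate $F$, we need the fact that a binomial distribution is almost flat on a short interval.

\begin{lemma}\label{lem:flat}
Let $B$ count the heads in $N\ge1$ fair coin flips. For all real $a$ and $d\ge1$,
\[\bigl|\Pr(0<a+dB\le h)-\Pr(-h\le a+dB<0)\bigr|=\bigo\bigl(h^2/N+1/\sqrt N\bigr).\]
\end{lemma}

\begin{proof}
For every integer $j$,
\[b_j:=\Pr(B=j)=\frac1{2\pi}\int_{-\pi}^{\pi}\Bigl(\frac{1+\mathrm e^{\mathrm i\theta}}2\Bigr)^{N}\mathrm e^{-\mathrm ij\theta}\,\mathrm d\theta .\]
Here $|1+\mathrm e^{\mathrm i\theta}|/2=\cos(\theta/2)\le\mathrm e^{-\theta^2/8}$ and $|\mathrm e^{-\mathrm i\theta}-1|\le|\theta|$. Integrating gives $b_j=\bigo(1/\sqrt N)$ and $|b_{j+1}-b_j|=\bigo(1/N)$. The two events place $B$ in two half-open intervals of length $h/d\le h$ with a common endpoint. We can match the integers of one interval with those of the other, leaving at most one unmatched. Each of the $\bigo(h)$ matched pairs contributes $\bigo(h/N)$ to the difference, and the unmatched integer contributes $\bigo(1/\sqrt N)$.
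\end{proof}

\begin{lemma}\label{lem:minority}
We have $\E[F\mid W]\ge n/6-\bigo(n^{9/10})$.
\end{lemma}

\begin{proof}
Let the $i$-th merge compare $x_i$ and $y_i$. On $W$,
\[F=\frac12\,\bigl|\{i\le K:\chi(x_i)=\chi(y_i)\}\bigr|-\frac14\sum_{i\le K}\bigl(\chi(x_i)+\chi(y_i)\bigr)\sgn S .\]
The first term is w.v.h.p.\ at least $K/4-\Delta=n/6-\bigo(n^{9/10})$. It is therefore enough to prove, for each $i\le K$, that
\begin{equation}\label{eq:corr}
\bigl|\E\bigl[(\chi(x_i)+\chi(y_i))\sgn S\bigm|W\bigr]\bigr|=\bigo(n^{-1/10}).
\end{equation}

The \emph{imbalance} of a component $C$ is $|\sum_{x\in C}\chi(x)|$, which is determined by the answers. Call $C$ \emph{active} if its imbalance is nonzero. A merge reduces the number of active components by at most one, unless two active components cancel, in which case it reduces it by two. At most one of the two possible answers causes a cancellation, so w.v.h.p.\ there are at most $K/2+\Delta$ cancellations in the first $K$ merges. Thus, just before the $i$-th merge, w.v.h.p.\ at least $n-3K/2-\Delta\ge n^{9/10}+2$ components are active.

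Fix any history up to this moment with that many active components. At least $n^{9/10}$ of them contain neither $x_i$ nor $y_i$. Their imbalances sum to at most $n$, so at least half of them have imbalance at most $2n^{1/10}$. Hence some $N\ge n^{4/5}/4$ of them have the same imbalance $d\ge1$. Condition further on the colors of all balls outside these $N$ components. This fixes $\chi(x_i)$ and $\chi(y_i)$, while $S=a+2dB$ for a constant $a$ and a binomial variable $B$ as in Lemma~\ref{lem:flat}. By that lemma, the conditional expectation of $(\chi(x_i)+\chi(y_i))\,\mathbf 1_W\sgn S$ is $\bigo(n^{-2/5})$ in absolute value. The remaining histories have total probability $\exp(-\Omega(\log^2n))$. Averaging and dividing by $\Pr(W)=\Theta(n^{-3/10})$ proves~\eqref{eq:corr}.
\end{proof}

Taking expectations given $W$ in Lemma~\ref{lem:cost} and applying Lemma~\ref{lem:minority}, we obtain the following.

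\begin{theorem}\label{thm:lower}
Every Las Vegas algorithm for the majority problem makes at least $\frac76n-\bigo(n^{9/10})$ comparisons in expectation on some input of $n$ balls.
\end{theorem}

\section{Conclusions}

The optimal bound $7n/6+o(n)$ is attained by two classical algorithms run in random order, with a test for rainbow triples to choose between them. The proof also shows where the constant $7/6$ is needed. If at least $Cn^{7/8}$ balls lie outside the two most frequent colors, for a large enough constant $C$, then w.v.h.p.\ \textsc{scan} is called and $n+o(n)$ comparisons suffice. We leave open the second-order term of the optimal expected cost, which lies between $-\bigo(n^{9/10})$ and $\bigo(n^{7/8}\log n)$.

\begin{thebibliography}{99}

\bibitem{ARS}
L.~Alonso, E.~M. Reingold, and R.~Schott.
The average-case complexity of determining the majority.
\emph{SIAM J. Comput.}, 26(1):1--14, 1997.

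\bibitem{Azuma}
K.~Azuma.
Weighted sums of certain dependent random variables.
\emph{T\^ohoku Math. J.}, 19:357--367, 1967.

\bibitem{BM}
R.~S. Boyer and J.~S. Moore.
MJRTY: A fast majority vote algorithm.
In \emph{Automated Reasoning: Essays in Honor of Woody Bledsoe}, pages 105--118, 1991.

\bibitem{FS}
M.~Fischer and S.~Salzberg.
Finding a majority among $n$ votes: solution to problem 81-5.
\emph{Journal of Algorithms}, 1982.

\bibitem{GSU}
P.~Gawrychowski, J.~Suomela, and P.~Uzna\'nski.
Randomized algorithms for finding a majority element.
In \emph{SWAT 2016}, volume 53 of \emph{LIPIcs}, pages 9:1--9:14, 2016. arXiv:1603.01583.

\bibitem{Hoeffding}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{Kleerekoper}
A.~Kleerekoper.
Revisiting the majority problem: Average-case analysis with arbitrarily many colours.
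arXiv:1606.05123, 2016.

\bibitem{KST}
D.~Kr\'al, J.~Sgall, and T.~Tich\'y.
Randomized strategies for the plurality problem.
\emph{Discrete Applied Mathematics}, 156(17):3305--3311, 2008.

\bibitem{Matula}
D.~W. Matula.
An optimal algorithm for the majority problem.
Manuscript, 1990. As described in~\cite{Kleerekoper}.

\bibitem{Maurey}
B.~Maurey.
Construction de suites sym\'etriques.
\emph{C. R. Acad. Sci. Paris}, 288:A679--A681, 1979.

\bibitem{McDiarmid}
C.~McDiarmid.
On the method of bounded differences.
In \emph{Surveys in Combinatorics}, pages 148--188. Cambridge University Press, 1989.

\bibitem{MG}
J.~Misra and D.~Gries.
Finding repeated elements.
\emph{Science of Computer Programming}, 2:143--152, 1982.

\bibitem{QSW}
C.~Qin, X.~Sun, and Z.~Wan.
Tight lower bound for randomized majority finding.
arXiv:2612.09448, 2026.

\bibitem{SW}
M.~E. Saks and M.~Werman.
On computing majority by comparisons.
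\emph{Combinatorica}, 11(4):383--387, 1991.

\end{thebibliography}

\end{document}
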